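# Uniform spanning forests: number rigidity and equivalence of the free and wired measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free and wired uniform spanning forests of an infinite network are determinantal point processes whose kernels are two nested projections. Benjamini, Lyons, Peres and Schramm asked whether the two measures are mutually singular whenever they are distinct. This is a case of Olshanski's problem on the equivalence of determinantal measures. We answer it in the negative, by exhibiting a graph of bounded degree on which the two measures are distinct and equivalent.

The question is governed by number rigidity, for which we give a necessary and sufficient condition. The wired forest of a transient network is number rigid if and only if the loop-erased random walk almost surely has infinite capacity. In the rigid case the free and wired measures are equal or singular. If the harmonic Dirichlet functions form a finite-dimensional space, we find the Lebesgue decomposition of the free measure with respect to the wired one.

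**Keywords.** Determinantal point processes; uniform spanning forests; number rigidity; Palm measures; loop-erased random walk; capacity.

## 1. Introduction

### 1.1. Equivalence and singularity of determinantal measures

Two questions run through the study of determinantal processes with infinitely many particles. The first is whether a process is *number rigid*, that is, whether the configuration outside a bounded set determines the number of particles inside it. The second, posed by Olshanski [O1], is whether two given determinantal measures are equivalent or singular. Bufetov and Qiu [BQ2] study both questions for $J$-Hermitian kernels. They give sufficient conditions: rigidity comes from linear statistics of small variance, and equivalence comes from multiplicative functionals.

In this paper we answer the first question completely for the wired spanning forest of an arbitrary network. We also settle the following case of the second question, see [BLPS, §15] and [LP, Chapter 10].

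**Question** (Benjamini, Lyons, Peres, Schramm). *If the free and wired spanning forest measures of a network are distinct, must they be mutually singular?*

The answer is known to be positive for trees and for networks whose automorphism group has an infinite orbit.

### 1.2. Main result for a concrete graph

A *network* $G=(V,E,c)$ is an infinite, connected, locally finite graph with conductances $c(e)>0$. Fix an orientation of the edges. For $f:V\to\mathbb R$ set
$$\nabla f(e)=\sqrt{c(e)}\,\big(f(e^+)-f(e^-)\big),\qquad \mathcal E(f)=\|\nabla f\|^2_{\ell^2(E)} .$$
Let $H_F$ be the space of gradients of all functions of finite energy $\mathcal E(f)$. Let $H_W\subset H_F$ be the closure of the gradients of finitely supported functions.

For a closed subspace $H\subset\ell^2(E)$, denote by $\mathbb P_H$ the determinantal measure on subsets of $E$ whose kernel is the projection onto $H$. The *free* and *wired spanning forest measures* are
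$$\mathsf{FSF}=\mathbb P_{H_F},\qquad \mathsf{WSF}=\mathbb P_{H_W}.$$
They are the limits of the spanning tree measures of finite subnetworks with free and with wired boundary conditions [BLPS]. The space $H_F\ominus H_W$ consists of the gradients of harmonic functions of finite energy. We denote its dimension by $d(G)$. The two measures coincide if and only if $d(G)=0$.

Our example is built from the following network $\Omega$. Its vertices are the finite words in the letters $0,1$. Let $\ell(n)$ be one plus the exponent of $2$ in $n$, so that $\ell(n)\le n$ and $\ell$ takes every positive integer value infinitely often. A word of length $n\ge1$ is joined, by edges of conductance $n^{-2}$, to the word obtained by deleting its last letter and to the word obtained by changing its $\ell(n)$-th letter.

Given a positive integer $L$, let $G_L$ be the disjoint union of $\Omega$ and of the lattice $\mathbb Z^4$ with unit conductances, together with additional edges called *rungs*. For $j\ge1$, the $j$-th rung joins $x_j=(j,0,0,0)$ to the word $y_j$ made of $j$ zeros, and has conductance $\varepsilon_j=1/(Lj^2)$.

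**Theorem A.** *If $L$ is large enough, the free and wired spanning forest measures of $G_L$ are distinct and equivalent. The same holds for the unweighted simple graph, of maximal degree $9$, obtained from $G_L$ by replacing each edge of conductance $1/r$ by a path of $r$ edges.*

Thus no event has probability one for one of the two measures and less than one for the other.

### 1.3. Main results for general networks

On a recurrent network the two measures coincide and are carried by trees, so they are trivially number rigid. From now on the random walk on $G$ is assumed to be transient.

The *capacity* of a finite set $A\subset V$ is
$$\operatorname{Cap}(A)=\inf\{\mathcal E(f):\ f\text{ finitely supported},\ f=1\text{ on }A\}.$$
The capacity of an infinite set is the supremum of the capacities of its finite subsets. Capacity is monotone and subadditive.

Wilson's algorithm produces a sample $F$ of $\mathsf{WSF}$ together with an orientation in which one edge leaves each vertex. The oriented ray $\gamma_v$ issued from $v$ has the law of the loop-erased random walk from $v$. Let $T_v$ be the tree of $F$ containing $v$. Two oriented rays in the same tree differ by finitely many vertices, so the following definition makes sense.

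**Definition 1.1.** The tree $T_v$ is *light* if $\operatorname{Cap}(\gamma_v)<\infty$, and *heavy* otherwise.

Fix $o\in V$. Let $H_o$ be the closure of the gradients of finitely supported functions vanishing at $o$. By transience it has codimension one in $H_W$. The measure $\mathsf{WSF}_o=\mathbb P_{H_o}$ is the spanning forest with $o$ wired to infinity. It is the reduced Palm measure at an auxiliary edge from $o$ to infinity.

By the *law of $F$ on an event $\mathcal A$* we mean the measure $\mathbb P(F\in\cdot\,,\ \mathcal A)$.

**Theorem B.** *Let $G$ be a transient network, let $o\in V$, and let $F$ be its wired spanning forest.*

1. *The law of $F$ on the event that $T_o$ is light is absolutely continuous with respect to $\mathsf{WSF}_o$. The law of $F$ on the event that $T_o$ is heavy is singular with respect to $\mathsf{WSF}_o$.*
2. *The following conditions are equivalent:*
   - (a) *$\mathsf{WSF}$ is number rigid: for every finite $B\subset E$, the number $\#(F\cap B)$ is almost surely a function of $F\setminus B$;*
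   - (b) *$\mathsf{WSF}$ and $\mathsf{WSF}_o$ are mutually singular;*
   - (c) *the loop-erased random walk from $o$ almost surely has infinite capacity.*

The Radon–Nikodym derivative in part 1 is a limit of effective conductances, see (3.2). Part 1 also shows that being heavy is almost surely a property of the unoriented forest.

**Theorem C.** *Let $G$ be a transient network, and let $F\subset F'$ be a coupling of $\mathsf{WSF}$ and $\mathsf{FSF}$. Let $\mathcal S$ be the event that some tree of $F'$ contains two heavy trees of $F$.*

1. *The law of $F'$ on $\mathcal S$ is singular with respect to $\mathsf{WSF}$.*
2. *If $d(G)<\infty$, the law of $F'$ on the complement of $\mathcal S$ is absolutely continuous with respect to $\mathsf{WSF}$.*

Such couplings always exist, see §2.1. Let $g$ be the Green function of $G$, normalized so that $g(v,v)=1/\operatorname{Cap}(v)$.

**Corollary 1.2.** *Assume that $\mathsf{FSF}\ne\mathsf{WSF}$.*

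1. *If the loop-erased walk almost surely has infinite capacity, the two measures are mutually singular. The hypothesis holds whenever $\sup_v g(v,v)<\infty$.*
2. *If the loop-erased walk almost surely has finite capacity and $d(G)<\infty$, then $\mathsf{FSF}\ll\mathsf{WSF}$. The first hypothesis holds whenever $\sum_v g(o,v)/g(v,v)^2<\infty$.*

**Remark 1.3.** The assumption $d(G)<\infty$ cannot be dropped. On the binary tree with conductances $n^{-2}$ at level $n$, the series in part 2 converges, but $\mathsf{FSF}$ is the point mass at the whole tree and is singular with respect to $\mathsf{WSF}$. We do not decide the general case in which $d(G)=\infty$ and light trees occur.

### 1.4. Olshanski's problem

Olshanski's problem asks to decide, from their kernels, whether two determinantal measures are equivalent or singular. We do not solve it for general kernels. The earlier results closest to ours are the following.

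- **Integrable and holomorphic kernels.** Equivalence theorems are proved in [O1] for the Gamma kernel, in [B] for integrable kernels, in [BQ1] for spaces of holomorphic functions, and in [BQ2] for $J$-Hermitian kernels. In these works the densities are regularized multiplicative functionals. Olshanski [O2] decides equivalence for several discrete kernels by means of quasifree states.

- **Rigidity.** Number rigidity was introduced by Ghosh and Peres [GP]. It forces Palm measures of different orders to be singular, see [BQ1]. We use this observation for the implication (a)$\Rightarrow$(b).

- **Spherically symmetric trees.** Heicklen and Lyons [HL] determined, for these trees, when the state of each edge of the wired forest is a function of the other edges. Their examples show that the determinantal measures of two nested subspaces need not be singular. Suppose that level $n$ has $t_n$ vertices and is reached by edges of resistance $r_n$, and put $L_n=\sum_{m>n}r_m/t_m$. Then every ray has capacity $L_0^{-1}+\sum_{n\ge1} r_n/(t_n^2L_nL_{n-1})$, so condition (c) reduces to their series criterion.

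- **Ends of the wired forest.** The martingale of §3.1 goes back to Morris [M] and to Lyons, Morris and Schramm [LMS]. The pruning argument of §3.2 is due to Hutchcroft [H], who used it with capacities of paths to study ends. The form of Theorem B follows the size-biasing proof of the Kesten–Stigum theorem by Lyons, Pemantle and Peres [LPP].

### 1.5. Organization of the paper and schemes of proofs

In §2 we collect the facts that we use. Two auxiliary lemmas stated there are proved in the Appendix.

Theorem B is proved in §3. For light trees, we bound the conditional mean of the Radon–Nikodym martingale by $\operatorname{Cap}(\gamma_o)$. For heavy trees, we need an observable of the infinite forest that detects them. We use the equilibrium measure of a large ball, evaluated on $T_o$. It has bounded mean under $\mathsf{WSF}_o$. The main step, Proposition 3.3, shows that it tends to infinity on heavy trees.

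Theorems C and A are proved in §4. Theorem C rests on the fact that attaching a light tree to another tree preserves absolute continuity. For Theorem A we bound the finite-volume density from above in $L^2$ and from below in probability.

## 2. Preliminaries

### 2.1. Couplings of determinantal measures

If $H\subset H'$ are closed subspaces of $\ell^2(E)$, there is a coupling $X\subset X'$ of $\mathbb P_H$ and $\mathbb P_{H'}$ [L]. Taking traces gives
$$\mathbb E\,\#(X'\setminus X)=\dim(H'\ominus H).$$
If $H_n$ increase and their union is dense in $H$, then $\mathbb P_{H_n}\to\mathbb P_H$ weakly.

**Lemma 2.1.** *If $H\subsetneq H'$, the coupling can be chosen so that $X\ne X'$ almost surely.*

### 2.2. Finite networks

We refer to [LP] for the material of this subsection and the next. Put $c(v)=\sum_{e\ni v}c(e)$, and put $c(F)=\prod_{e\in F}c(e)$ for a finite set of edges $F$. The law of the random walk from $v$ is denoted by $P_v$.

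Consider a finite connected network with two marked vertices $o\ne b$. Let $Z$ be the sum of $c(F)$ over all spanning trees. Let $Z_o$ be the same sum over spanning forests with two trees, one containing $o$ and the other containing $b$. Denote the corresponding probability measures by $\mathbf P$ and $\mathbf Q$. Thus $\mathbf Q$ is the spanning tree measure of the network in which $o$ and $b$ are identified.

Under either measure, $T_o$ is the vertex set of the component of $o$ after $b$ is removed. The path in the forest between $u$ and $v$ is denoted by $[u,v]$.

For a vertex set $A\not\ni b$, let $\mathscr C(A)$ be the effective conductance between $A$ and $b$. Then
$$Z=\mathscr C(o)Z_o,\qquad \mathscr C(A)=\sum_{e=ub}c(e)\,P_u(\text{hit }A\text{ before }b)\le\sum_{v\in A}c(v).\tag{2.1}$$

We use two sampling procedures.

- *Wilson's algorithm* starts from a set of roots. It takes the vertices in any order, and from each one adds the loop erasure of a random walk stopped on hitting the part already built. Roots $\{b\}$ give $\mathbf P$, and roots $\{o,b\}$ give $\mathbf Q$.
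- The *Aldous–Broder algorithm* runs one random walk and keeps, for each vertex other than the starting point, the edge through which it is first entered. The result has the spanning tree law.

### 2.3. Infinite networks

Let $V_N$ be the ball of radius $N$ around a fixed vertex. Let $G_N$ be obtained from $G$ by collapsing $V\setminus V_N$ to one vertex $b$ and deleting loops. The measures $\mathbf P_N$ and $\mathbf Q_N$ of $G_N$ converge weakly to $\mathsf{WSF}$ and $\mathsf{WSF}_o$.

Wilson's algorithm remains valid in the limit [BLPS, Theorem 5.1]: a walk that never hits the part already built is run forever. With no roots it gives $\mathsf{WSF}$. With a finite set of roots $A$ it gives a measure $\mathsf{WSF}_A$, which is the measure $\mathsf{WSF}_o$ of the network with $A$ collapsed to a vertex $o$.

For a finite set $U\subset V$, the *equilibrium measure* is
$$m_U(u)=c(u)\,P_u(\text{no return to }U),\qquad u\in U.$$
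It has total mass $\operatorname{Cap}(U)$, and $P_v(\text{hit }U)=\sum_u g(v,u)m_U(u)$. Since $g$ is symmetric, for every $A\subset V$ we get
$$\sum_u m_U(u)\,P_u(\text{hit }A)\le\operatorname{Cap}(A).\tag{2.2}$$

**Theorem 2.2** (Lyons, Peres, Schramm [LPS]). *Let $X,Y$ be independent transient Markov chains on a countable set with the same transition probabilities. Almost surely on the event that their traces have infinite intersection, the loop erasure of $X$ meets $Y$ infinitely often.*

**Lemma 2.3.** *Fix finite sets $S\subset E$ and $U\subset V$. Under $\mathbf P_N$, with edges oriented towards $b$, the joint law of the oriented edges of $F\cap S$ and of the set $T_o\cap U$ converges to the corresponding law for the oriented wired forest. Under $\mathbf Q_N$, the joint law of $F\cap S$ and $T_o\cap U$ converges to the corresponding law for $\mathsf{WSF}_o$.*

## 3. Number rigidity

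Write $\gamma=\gamma_o$, and let $\gamma^k$ consist of the first $k$ edges of $\gamma$. We identify a path with its vertex set when taking capacities.

### 3.1. The Radon–Nikodym martingale and light trees

For finite sets $A\subset V$ and $S\subset E$, and for $F\subset E$, set
$$M^A_S(F)=\inf\Big\{\sum_{e\notin S}|\nabla f(e)|^2:\ f\text{ finitely supported},\ f=1\text{ on }A,\ \nabla f=0\text{ on }F\cap S\Big\}.$$
This is the effective conductance from $A$ to infinity after the edges of $S\cap F$ are contracted and those of $S\setminus F$ are deleted. Write $M_S=M_S^{\{o\}}$.

**Lemma 3.1.** *On the $\sigma$-algebra generated by $F\cap S$, the measure $\mathsf{WSF}$ has density $M_S/\operatorname{Cap}(o)$ with respect to $\mathsf{WSF}_o$. Moreover,*
$$\mathbb E_{\mathsf{WSF}_A}M^A_S=\operatorname{Cap}(A).\tag{3.1}$$

*Proof.* Fix $\eta\subset S$. If $\eta$ contains a cycle, both measures give mass zero to $\{F\cap S=\eta\}$. Otherwise, for large $N$, contract $\eta$ and delete $S\setminus\eta$ in $G_N$. Denote the quantities of §2.2 for this new network by primes. Then
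$$\mathbf P_N(F\cap S=\eta)=c(\eta)Z'/Z,\qquad \mathbf Q_N(F\cap S=\eta)=c(\eta)Z'_o/Z_o .$$
The identity $Z'=\mathscr C'(o)Z_o'$ holds even if the new network is disconnected, since both sides then vanish. Hence
$$\mathscr C(o)\,\mathbf P_N(F\cap S=\eta)=\mathscr C'(o)\,\mathbf Q_N(F\cap S=\eta).$$
By Dirichlet's principle, $\mathscr C(o)\to\operatorname{Cap}(o)$ and $\mathscr C'(o)\to M_S(\eta)$ as $N\to\infty$. This proves the first claim. For (3.1), apply it to the network with $A$ collapsed, and sum over $\eta$. ∎

Choose finite sets $S_n\uparrow E$ and put $W=\limsup_n M_{S_n}$. The martingale convergence theorem gives the Lebesgue decomposition
$$\mathsf{WSF}=\frac{W}{\operatorname{Cap}(o)}\,\mathsf{WSF}_o+\mathbf 1_{\{W=\infty\}}\,\mathsf{WSF}.\tag{3.2}$$
It also shows that $M_{S_n}\to W$ almost surely under $\mathsf{WSF}$.

**Proposition 3.2.** *For the wired forest, $\mathbb E[W\mid\gamma]\le\operatorname{Cap}(\gamma)$. In particular, $W<\infty$ almost surely on the event that $T_o$ is light.*

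*Proof.* Fix $S$ and condition on $\gamma$. The rest of $F$ is produced by Wilson's algorithm with root set $\gamma$. Let $F^{(k)}$ be produced from the same walks with root set $\gamma^k$, so that $F^{(k)}$ has law $\mathsf{WSF}_{\gamma^k}$.

Run the endpoints of the edges of $S$ first. Each of these finitely many walks either stops at a finite time or never meets $\gamma$. Therefore $(\gamma\cup F^{(k)})\cap S=F\cap S$ for all large $k$, almost surely.

For large $k$ we also have $\gamma\cap S\subset\gamma^k$. A function equal to $1$ on $\gamma^k$ then has zero gradient on $\gamma\cap S$, so
$$M_S(\gamma\cup F^{(k)})\le M_S^{\gamma^k}(F^{(k)}).$$
By (3.1) and Fatou's lemma, $\mathbb E[M_S\mid\gamma]\le\lim_k\operatorname{Cap}(\gamma^k)=\operatorname{Cap}(\gamma)$. A second application of Fatou's lemma completes the proof. ∎

### 3.2. An inequality for finite networks

Consider a finite network as in §2.2. Let $k\ge1$, and let $U\not\ni b$ be a set containing all vertices within distance $k$ of $o$. Put
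$$m(v)=c(v)\,P_v(\text{hit }b\text{ before returning to }U),\qquad v\in U,$$
and put $m(v)=0$ outside $U$. Under $\mathbf P$, let $\gamma^k$ be the first $k$ edges of $[o,b]$.

**Proposition 3.3.** *For all $\lambda,\kappa,t>0$,*
$$\mathbf P\big(m(T_o)\le\lambda,\ \mathscr C(\gamma^k)>\kappa\big)\le\frac{\lambda\,c(o)\,t}{\mathscr C(o)}+e^{-t(\kappa-\mathscr C(o))}.$$

*Proof.* **Step 1: moving the root.** We use a variant of the chain that proves the Markov chain tree theorem. A *state* is a pair $(F,x)$, where $F$ is a two-tree spanning forest separating $o$ from $b$, and $x\in T_o$. Orient $F$ towards the two roots $x$ and $b$.

From the state $(F,x)$, choose an edge $e=xy$ with probability $c(e)/c(x)$, and add the arrow $x\to y$. If $y=b$, stop and output the resulting spanning tree. Otherwise remove the old arrow leaving $y$, and make $y$ the new root.

The root performs the random walk stopped at $b$. The set $T_o$ never decreases. The path from $o$ to the root is the loop erasure of the trajectory of the root.

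Start the chain by sampling a tree from $\mathbf P$, removing the first edge of $[o,b]$, and taking $x=o$. The initial probability of $(F,o)$ is then
$$\frac{c(F)}{Z}\sum_{e=ow,\ w\notin T_o}c(e).\tag{3.3}$$
We claim that the expected number of visits to $(F,y)$ is
$$c(y)\,c(F)/Z.\tag{3.4}$$
The chain stops almost surely, so it suffices to check that (3.4) satisfies the balance equations.

A predecessor of $(F,y)$ has the form $(F-e+e',x)$, where $e$ is an arrow $x\to y$ of $F$ and $e'$ is an arrow $y\to w$. Under (3.4), the flow from this predecessor to $(F,y)$ is $c(F)c(e')/Z$. Given $e'$, there are two cases.

- If $w\in T_o$, the predecessor is acyclic only if $e$ is the last edge of $[w,y]$. This choice is admissible.
- If $w\notin T_o$, then $o$ lies in the tree of $x$ only if $e$ is the last edge of $[o,y]$. This gives one predecessor when $y\ne o$, and none when $y=o$.

The total inflow is therefore $c(y)c(F)/Z$ when $y\ne o$. When $y=o$, the missing terms are exactly (3.3). This proves the claim.

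By (3.4), the chain stops from $(F,x)$ through the edge $e=xb$ with probability $c(F)c(e)/Z$. Every spanning tree arises in exactly one such way, so the output has law $\mathbf P$.

Let $(F_*,v_*)$ be the state at the last visit of the root to $U$. By (3.4) and (2.1), it equals $(F,v)$ with probability
$$m(v)\,\mathbf 1_{\{v\in T_o\}}\,\mathbf Q(F)/\mathscr C(o).\tag{3.5}$$
In particular, $\mathbb E_{\mathbf Q}\,m(T_o)=\mathscr C(o)$.

The set $T_o$ of the output contains that of $F_*$. The vertex $v_*$ has a neighbour outside $U$, so $[o,v_*]$ has at least $k$ edges. Its first $k$ edges have their endpoints in $U$ and are never erased afterwards. Hence they form the path $\gamma^k$ of the output.

For a two-tree forest put
$$m^\kappa=\sum_{v\in T_o}m(v)\,\mathbf 1_{\{\mathscr C([o,v])>\kappa\}}.$$
From (3.5) we obtain
$$\mathbf P\big(m(T_o)\le\lambda,\ \mathscr C(\gamma^k)>\kappa\big)\le\frac{1}{\mathscr C(o)}\,\mathbb E_{\mathbf Q}\big[m^\kappa;\ m(T_o)\le\lambda\big].\tag{3.6}$$

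**Step 2: pruning.** Sample $\mathbf Q$ by the Aldous–Broder algorithm in the network with $o$ and $b$ identified, starting from the identified vertex. Arrange the excursions of the walk in a Poisson process, so that those beginning with a given edge $e$ arrive at rate $c(e)$.

Let $F$ be the forest built from all excursions, and let $F^t$ be the forest built from those arriving after time $t$. Then $F^t$ has law $\mathbf Q$ and is independent of the excursions in $[0,t]$.

Let $\mathcal O$ be the event that no excursion starts from $o$ during $[0,t]$. Its complement has probability at most $c(o)t$. On $\mathcal O$, every vertex other than $o$ visited during $[0,t]$ lies in the tree of $b$ in $F$. Every other vertex has the same entrance edge in $F$ and in $F^t$. So on $\mathcal O$, a vertex $v$ lies in the tree of $o$ in $F$ only if it does so in $F^t$, by the same path $[o,v]$, and no vertex of $[o,v]\setminus\{o\}$ is visited during $[0,t]$.

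By (2.1), excursions from $b$ that reach $[o,v]$ arrive at rate $\mathscr C([o,v])$, and those that end at $o$ arrive at rate $\mathscr C(o)$. Thus $[o,v]\setminus\{o\}$ is visited by such excursions at rate at least $\mathscr C([o,v])-\mathscr C(o)$. It follows that
$$\mathbb E\big[m^\kappa(F);\ \mathcal O\big]\le e^{-t(\kappa-\mathscr C(o))}\,\mathbb E_{\mathbf Q}\,m(T_o)=e^{-t(\kappa-\mathscr C(o))}\,\mathscr C(o).$$
On the complement of $\mathcal O$ we use $m^\kappa\le m(T_o)\le\lambda$. Substituting both bounds in (3.6) proves the proposition. ∎

### 3.3. Detecting heavy trees

Write $m_n=m_{V_n}$ for the equilibrium measure of the ball $V_n$ in the infinite network.

**Proposition 3.4.** *For every $o\in V$ and $\lambda>0$,*
$$\lim_{n\to\infty}\mathbb P\big(T_o\text{ is heavy},\ m_n(T_o)\le\lambda\big)=0 .$$

*Proof.* Fix $k$, and let $n$ be so large that $V_n$ contains the ball of radius $k$ around $o$. Apply Proposition 3.3 in $G_N$, with $U=V_n$ and with $\lambda+1$ in place of $\lambda$. We have $\mathscr C(\gamma^k)\ge\operatorname{Cap}(\gamma^k)$. As $N\to\infty$, we have $m\to m_n$ and $\mathscr C(o)\to\operatorname{Cap}(o)$. Lemma 2.3 therefore gives
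$$\mathbb P\big(m_n(T_o)\le\lambda,\ \operatorname{Cap}(\gamma^k)>\kappa\big)\le\frac{(\lambda+1)c(o)t}{\operatorname{Cap}(o)}+e^{-t(\kappa-\operatorname{Cap}(o))}.$$
On the event that $T_o$ is heavy, $\operatorname{Cap}(\gamma^k)\to\infty$. Let $n\to\infty$, then $k\to\infty$, then $\kappa\to\infty$, and finally $t\to0$. ∎

Enumerate the vertices. By Proposition 3.4 we can choose integers $n_j$ such that, for each of the first $j$ vertices $v$,
$$\mathbb P\big(T_v\text{ is heavy},\ m_{n_j}(T_v)\le j^3\big)\le j^{-2}.\tag{3.7}$$

**Definition 3.5.** A set $A\subset V$ is *small* if $m_{n_j}(A)=O(j^2)$ as $j\to\infty$.

Subsets and finite unions of small sets are small. The *past* of a vertex $v$ in the oriented forest is the set $\{u: v\in\gamma_u\}$.

**Lemma 3.6.** *Almost surely in the wired forest, a tree is small if and only if it is light, and the past of every vertex is small. Under $\mathsf{WSF}_o$, the tree $T_o$ is almost surely small.*

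*Proof.* By (3.7) and the Borel–Cantelli lemma, heavy trees are not small. Wilson's algorithm and (2.2) give
$$\mathbb E[m_n(T_v)\mid\gamma_v]\le\operatorname{Cap}(\gamma_v),\qquad \mathbb E\,m_n(\text{past of }v)\le\operatorname{Cap}(v),\qquad \mathbb E_{\mathsf{WSF}_o}m_n(T_o)\le\operatorname{Cap}(o).$$
Indeed, a vertex $u$ belongs to the set in question only if its walk hits $\gamma_v$, $v$ or $o$ respectively. Markov's inequality and the Borel–Cantelli lemma prove the remaining claims. ∎

### 3.4. Proof of Theorem B

**Part 1.** The first assertion follows from Proposition 3.2 and (3.2). The second follows from Lemma 3.6: the tree $T_o$ is not small when it is heavy, whereas it is almost surely small under $\mathsf{WSF}_o$.

**Part 2.** Part 1 shows that (b) and (c) are equivalent.

Next we record a fact that will be used again. Run Wilson's algorithm from a vertex $v$ and then from $o$. Given $\gamma_v$, we have $T_o=T_v$ with probability at least $P_o(\text{hit }v)>0$. Therefore:

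(∗) *If $T_o$ is almost surely heavy, then almost surely all trees are heavy. The same holds for light trees.*

Assume (c), and let $B\subset E$ be finite. The components of $F\setminus B$ are of two kinds.

- A component of the first kind contains a vertex whose outgoing edge belongs to $B$. This vertex is unique, and the component lies in its past. The component is therefore small.
- A component of the second kind is a tree of $F$ with finitely many pasts removed. By (∗) and Lemma 3.6, it is not small.

Components of the first kind are in bijection with the edges of $F\cap B$. So $\#(F\cap B)$ equals the number of small components of $F\setminus B$, and (a) holds.

Assume (a), and write $\#(F\cap B)=N_B(F\setminus B)$. Let $\mathcal R$ be the set of configurations satisfying this identity for all finite $B$. Then $\mathsf{WSF}(\mathcal R)=1$, and two configurations of $\mathcal R$ cannot differ by exactly one edge. Since $H_o$ has codimension one in $H_W$, Lemma 2.1 gives a coupling of $\mathsf{WSF}_o$ and $\mathsf{WSF}$ in which the two forests differ by exactly one edge. Hence $\mathsf{WSF}_o(\mathcal R)=0$, which is (b). ∎

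## 4. Equivalence of the free and wired measures

### 4.1. Inserting an edge

**Lemma 4.1.** *Let $e=uv$ be an edge, and let $D$ be a set with $\mathsf{WSF}(D)=0$. Then*
$$\mathsf{WSF}\big(T_u\text{ is small},\ v\notin T_u,\ F\cup\{e\}\in D\big)=0 .$$

*Proof.* Work in $G_N$ with the marked vertices $u$ and $b$. If a two-tree forest has $v\notin T_u$, adding $e$ turns it into a spanning tree. This map is injective. So by (2.1), for every cylinder set $D$,
$$c(e)\,\mathbf Q_N\big(v\notin T_u,\ F\cup\{e\}\in D\big)\le\mathscr C(u)\,\mathbf P_N(D).$$
By Lemma 2.3,
$$c(e)\,\mathsf{WSF}_u\big(v\notin T_u,\ F\cup\{e\}\in D\big)\le\operatorname{Cap}(u)\,\mathsf{WSF}(D)$$
for cylinder sets, and hence for all Borel sets. By Theorem B and Lemma 3.6, the restriction of $\mathsf{WSF}$ to the event that $T_u$ is small is absolutely continuous with respect to $\mathsf{WSF}_u$. The lemma follows. ∎

### 4.2. Proofs of Theorem C and Corollary 1.2

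*Proof of Theorem C.* Let $\mathcal N$ be the set of forests in which the removal of any edge leaves at least one of the two resulting components small. Since pasts are small, $\mathsf{WSF}(\mathcal N)=1$.

On $\mathcal S$, take a shortest path in $F'$ between two heavy trees of $F$. Its first edge is not in $F$. Removing this edge from $F'$ leaves a heavy tree of $F$ on each side, so $F'\notin\mathcal N$. This proves part 1.

If $d(G)<\infty$, then $F'\setminus F$ is almost surely finite. It therefore suffices to work on the event
$$\mathcal A=\mathcal S^c\cap\big\{F'\setminus F=\{e_1,\dots,e_r\}\big\}$$
for a fixed sequence of distinct edges. Put $F_i=F\cup\{e_1,\dots,e_i\}$.

On $\mathcal A$, the edge $e_i$ joins two different trees of $F_{i-1}$, because $F'$ has no cycles. At least one of these two trees is a finite union of light trees of $F$, and so is small. By Lemma 4.1 and induction on $i$, the law of $F_i$ on $\mathcal A$ is absolutely continuous with respect to $\mathsf{WSF}$. Taking $i=r$ proves part 2. ∎

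*Proof of Corollary 1.2.* For part 1, use Lemma 2.1 to choose a coupling with $F'\ne F$ almost surely. An edge of $F'\setminus F$ joins two trees of $F$, and both are heavy by (∗). So $\mathcal S$ has probability one.

Suppose that $\sup_v g(v,v)<\infty$. For finitely supported $f$ we have $f(v)^2\le g(v,v)\,\mathcal E(f)$. Every function in the energy completion of the finitely supported functions therefore tends to zero at infinity. If $A$ has finite capacity, weak compactness gives a function in this completion that equals $1$ on $A$. So $A$ is finite, and every ray has infinite capacity.

For part 2, (∗) shows that all trees are light, so $\mathcal S$ has probability zero. The last assertion follows from
$$\mathbb E\operatorname{Cap}(\gamma)\le\sum_vP_o(\text{hit }v)\operatorname{Cap}(v)=\sum_v g(o,v)/g(v,v)^2 .\qquad ∎$$

### 4.3. The network $G_L$

Let $g_\Omega$ and $g_{\mathbb Z}$ be the Green functions of $\Omega$ and $\mathbb Z^4$. In the rest of §4, $c(w)$ is computed in $G_L$, and $C$ denotes constants independent of $L$. For a word $w$ we have $c(w)\le C(|w|+1)^{-2}$.

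**Lemma 4.2.** *The network $\Omega$ is transient, and for $n\ge1$,*
$$K_n:=\sum_{w\in\Omega}c(w)^2g_\Omega(y_n,w)\le \frac Cn,\qquad \sum_{j\ge1} j^{-2}g_\Omega(y_n,y_j)\le C .$$

*Proof.* The length of the word performs, up to holding, the random walk on $\{0,1,2,\dots\}$ with conductance $2^ii^{-2}$ between $i-1$ and $i$. Its resistance from $k$ to infinity is
$$\rho(k)=\sum_{i>k}i^22^{-i}\le C(k+1)^22^{-k}.$$
Hence $\Omega$ is transient, and
$$\sum_{|w|=i}g_\Omega(y_n,w)=2^i\rho(\max(i,n)).$$
It follows that
$$K_n\le C\sum_{i\ge n}i^{-2}+C\sum_{i<n}(i+1)^{-4}n^22^{i-n}\le C/n.$$
By the symmetry of $g_\Omega$ we also get $g_\Omega(y_n,y_j)\le C\max(n,j)^22^{-|n-j|}$. This implies the second bound. ∎

The walk on $G_L$ from a word $w$ leaves $\Omega$ for the first time through the $j$-th rung with probability at most
$$\varepsilon_j\,g_\Omega(w,y_j).\tag{4.1}$$
Indeed, this probability is $\varepsilon_j$ times the Green function of the walk killed on crossing a rung, and killing decreases the Green function. The analogous bound holds on the side of $\mathbb Z^4$. Using Lemma 4.2, fix $L$ so large that
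$$\sum_j\varepsilon_jg_\Omega(y_n,y_j)\le\tfrac12\qquad\text{for all }n.\tag{4.2}$$

**Lemma 4.3.** *For the network $G_L$ we have $H_F=H_W+\mathbb R\,\nabla\mathbf 1_{\mathbb Z^4}$ and $H_F\ne H_W$.*

*Proof.* It is classical that $d(\mathbb Z^4)=0$. We first show that $d(\Omega)=0$.

Let $h$ be a harmonic function of finite energy on $\Omega$. Let $\tau_i$ be the automorphism that changes the $i$-th letter of every word of length at least $i$. The function $u=h\circ\tau_i-h$ is harmonic and has finite energy.

If $\ell(n)=i$, the values of $u$ on words of length $n$ are increments of $h$ along edges of conductance $n^{-2}$. So $n^{-2}\sum_{|w|=n}u(w)^2\to0$ along these $n$. Along the same sequence, the truncations $u\mathbf 1_{\{|w|\le n\}}$ therefore converge to $u$ in energy.

A harmonic function is orthogonal in energy to all finitely supported functions, so $u$ is constant. It vanishes at the empty word, so $u=0$. Thus $h$ is invariant under every $\tau_i$ and depends only on $|w|$. Harmonicity now shows, by induction on the length, that $h$ is constant.

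Let $f$ be a bounded function of finite energy on $G_L$. Such functions have dense gradients in $H_F$. On each of the two sides, $f$ is a constant plus a pointwise limit of finitely supported functions of bounded energy. After truncation, these functions may be taken uniformly bounded. Since $\sum\varepsilon_j<\infty$, their energies in $G_L$ are bounded too. Passing to weak limits gives $\nabla f\in H_W+\mathbb R\nabla\mathbf 1_{\mathbb Z^4}$.

Finally, suppose that $\nabla\varphi_n\to\nabla\mathbf 1_{\mathbb Z^4}$ with $\varphi_n$ finitely supported. The energy of $\varphi_n$ on each side tends to zero. Both sides are transient, so $\varphi_n\to0$ pointwise. This contradicts the convergence of the gradients on the first rung. ∎

### 4.4. Proof of Theorem A

By Lemma 4.3 the two measures are distinct.

Collapse $\mathbb Z^4\setminus[-N,N]^4$ to a vertex $a$, and collapse the words of length greater than $N$ to a vertex $b$. The rungs with $j>N$ become parallel edges from $a$ to $b$ of finite total conductance. From now on, $\mathbf P_N$ and $\mathbf Q_N$ are the measures of §2.2 for this network, with marked vertices $a$ and $b$.

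Let $H_N$ be the space of gradients of functions supported on the uncollapsed vertices. Then $\mathbf Q_N=\mathbb P_{H_N}$, and $\mathbf P_N$ is the determinantal measure of $H_N+\mathbb R\nabla\mathbf 1_{\mathbb Z^4}$. By Lemma 4.3, $\mathbf Q_N\to\mathsf{WSF}$ and $\mathbf P_N\to\mathsf{FSF}$.

Set
$$W_N=\sum_{e=ub}c(e)\,\mathbf 1_{\{u\in T_a\}}.$$
Removing the last edge of $[a,b]$ from a spanning tree shows that, for every cylinder set $D$ and all large $N$,
$$\mathbf P_N(D)=\mathbb E_{\mathbf Q_N}[W_N;D]/\mathscr C(a).\tag{4.3}$$
Here $\mathscr C(a)\le\varepsilon:=\sum_j\varepsilon_j$. Also $\mathscr C(a)$ is bounded below uniformly in $N$, because both sides are transient.

**Step 1: $\mathsf{FSF}\ll\mathsf{WSF}$.** Run Wilson's algorithm first from a neighbour $u$ of $b$. On the event $u\in T_a$, (2.1) gives
$$\mathbb E\big[W_N\mid[u,a]\big]=\mathscr C([u,a])\le\varepsilon+\sum_{w\in[u,a]\cap\Omega}c(w).$$
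For the inequality, use the indicator of $\mathbb Z^4\cup[u,a]$ as a test function in Dirichlet's principle.

If $u\in T_a$ and a word $w$ lies on $[u,a]$, then the walk from $u$ hits $w$ and afterwards crosses a rung, all before reaching $b$. By (2.1) and (4.1),
$$\sum_{e=ub}c(e)\,\mathbf Q_N\big(u\in T_a,\ w\in[u,a]\big)\le c(w)\sum_j\varepsilon_jg_\Omega(w,y_j).$$
Since $\mathbb E W_N=\mathscr C(a)\le\varepsilon$, we obtain
$$\mathbb E_{\mathbf Q_N}W_N^2\le\varepsilon^2+\sum_j\varepsilon_jK_j<\infty .$$
By (4.3) and the Cauchy–Schwarz inequality, $\mathsf{FSF}(D)\le\mathrm{const}\cdot\mathsf{WSF}(D)^{1/2}$. This holds for cylinder sets, and hence for all Borel sets.

**Step 2: $\mathsf{WSF}\ll\mathsf{FSF}$.** We show that for every $\eta>0$ there is $\delta>0$ such that
$$\mathbf Q_N(W_N<\delta)\le\eta\qquad\text{for all large }N.\tag{4.4}$$
Together with (4.3), this gives $\mathsf{FSF}(D)\ge(\delta/\varepsilon)\,(\mathsf{WSF}(D)-\eta)$ for cylinder sets, and hence for all Borel sets. Since $\eta$ is arbitrary, Step 2 follows.

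If $x_j\notin T_a$, then the walk from $x_j$ crosses a rung. So
$$\mathbf Q_N(x_j\notin T_a)\le\sum_i\varepsilon_ig_{\mathbb Z}(x_j,x_i).$$
These bounds are summable in $j$, because $g_{\mathbb Z}(x,y)\le C(1+|x-y|)^{-2}$. Choose $k$ so that their sum over $j\ge k$ is less than $\eta/2$.

Let $\widetilde F$ be the two-tree forest of the network in which all of $\mathbb Z^4$ is collapsed to $a$. Its subspace is contained in $H_N$, so we can couple it with $F\sim\mathbf Q_N$ in such a way that $\widetilde F\subset F$. Write $u\rightsquigarrow j$ if the path from the word $u$ to the roots in $\widetilde F$ ends with the $j$-th rung. For $j\le N$ put
$$Y_j=\sum_{e=ub,\ u\in\Omega}c(e)\,\mathbf 1_{\{u\rightsquigarrow j\}}.$$
If $u\rightsquigarrow j$ and $x_j\in T_a$, then $u\in T_a$. Therefore, for any $k'$ with $k<k'\le N$,
$$W_N\ge\sum_{j=k}^{k'}Y_j\qquad\text{with probability at least }1-\eta/2.\tag{4.5}$$

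We need three moment estimates, all obtained from Wilson's algorithm.

- By reversibility, $\mathbb EY_j=\varepsilon_jP_{y_j}(\text{hit }b\text{ before crossing a rung})$. By (4.1) and (4.2), this is at least $\varepsilon_j/2$.
- Let $i\ne j$, and condition on the path of a vertex $u$ with $u\rightsquigarrow i$. For $u'\rightsquigarrow j$, the walk from $u'$ must leave through the $j$-th rung and, in addition, avoid this path. So $\mathbb E[Y_iY_j]\le\mathbb EY_i\,\mathbb EY_j$.
- Condition on the path of a vertex $u$ with $u\rightsquigarrow j$. For $u'\rightsquigarrow j$, the walk from $u'$ must hit $[u,y_j]$. So the conditional mean of $Y_j$ is at most $\sum_{w\in[u,y_j]}c(w)$. As in Step 1,
$$\sum_{e=ub}c(e)\,\mathbb P\big(u\rightsquigarrow j,\ w\in[u,y_j]\big)\le c(w)\,\varepsilon_j\,g_\Omega(w,y_j).$$
Hence $\mathbb EY_j^2\le\varepsilon_jK_j$.

Put $Y=\sum_{j=k}^{k'}jY_j$ and $\Lambda=\sum_{j=k}^{k'}1/j$. The three estimates and Lemma 4.2 give
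$$\mathbb EY\ge\frac{\Lambda}{2L},\qquad \operatorname{Var}Y\le\sum_{j=k}^{k'}j^2\varepsilon_jK_j\le\frac{C\Lambda}{L}.$$
By Chebyshev's inequality, $\mathbb P(Y<\Lambda/4L)\le CL/\Lambda$. The harmonic series diverges, so we can fix $k'$ for which this is less than $\eta/2$. Since $\sum_{j=k}^{k'}Y_j\ge Y/k'$, (4.5) yields (4.4) with $\delta=\Lambda/(4Lk')$.

**Step 3: subdivision.** Replace each edge of conductance $1/r$ by a path of $r$ unit edges. In a finite network, a spanning tree of the subdivided graph is obtained from one of the original network as follows. Keep the whole path for each present edge, and omit one uniformly chosen edge of the path for each absent edge.

This rule passes to the free and to the wired limit. Both measures on the subdivided graph are therefore images of those on $G_L$ under the same Markov kernel, and so they are equivalent. They are distinct because the forest on $G_L$ can be recovered from its image. ∎

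## 5. Appendix

*Proof of Lemma 2.1.* Take a unit vector $v\in H'\ominus H$ and finite-dimensional subspaces $H_n\uparrow H$. Any monotone coupling of $\mathbb P_{H_n}$ and $\mathbb P_{H_n\oplus\mathbb Rv}$ has a difference of exactly one point, since the cardinalities are $\dim H_n$ and $\dim H_n+1$.

A weak limit of such couplings is a monotone coupling of $\mathbb P_H$ and $\mathbb P_{H\oplus\mathbb Rv}$ whose difference has at most one point. The expected size of the difference is one, so it has exactly one point almost surely. Now compose with a monotone coupling for $H\oplus\mathbb Rv\subset H'$. ∎

*Proof of Lemma 2.3.* Run Wilson's algorithm in $G$ and in all the $G_N$ with the same walks. By transience, the oriented forests converge almost surely on each finite set of edges. Write $T_o^N$ for the set $T_o$ in $G_N$. If $u\in T_o$, then $u\in T_o^N$ for all large $N$. It therefore suffices to prove that
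$$\limsup_N\mathbb P(u\in T_o^N)\le\mathbb P(u\in T_o)\qquad\text{for every }u.$$

Under $\mathbf Q_N$, the left-hand probability is $P_u(\text{hit }o\text{ before leaving }V_N)$, and the claim is clear.

Under $\mathbf P_N$, take independent walks $X$ from $o$ and $Y$ from $u$. The left-hand probability is the probability that, when both walks are stopped on leaving $V_N$, the walk $Y$ meets the loop erasure of $X$ inside $V_N$. The right-hand probability is that of the same event for the unstopped walks.

If the traces of $X$ and $Y$ have finite intersection, the indicators of these events converge. If the intersection is infinite, the event for the unstopped walks occurs almost surely, by Theorem 2.2. This proves the claim. ∎
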